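\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\fl}{f_{-}}
\newcommand{\fu}{f_{+}}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\tw}{\tilde w}
\newcommand{\rb}{\bar r}

\begin{document}
\title{How Competitive Are Competing Auctions?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the standard model of competing auctions: $m$ sellers post reserve prices, and each of $n$ buyers chooses one auction to attend. Peters and Severinov conjectured that reserves approach costs in large markets. This was known for zero costs, in distribution, and for reserves restricted to a finite grid. We prove it for arbitrary commonly known costs, through a bound that holds in every mixed equilibrium of every finite market: the seller with the $k$-th lowest cost, if she ever sells, has markup $O(1/k)$. When the inverse hazard rate is concave, the bound is exactly the Cournot price with $k$ firms. For zero costs we show that the largest reserve used in equilibrium is $\Theta(\min\{1/m,\,n/m^3\})$, and that with fixed $m$ and many buyers the highest reserve converges to the Cournot price.
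\end{abstract}

\section{Introduction}

Sellers of houses, used equipment and collectibles often run auctions side by side, and a buyer who attends one of them gives up the others. A monopolist would set a reserve price well above her cost~\cite{My81}. A seller with rivals must also consider that a high reserve sends buyers elsewhere. McAfee~\cite{Mc93}, Peters~\cite{Pe97}, and Peters and Severinov~\cite{PS97} showed, in limit versions of this market, that the second force removes the markup completely.

In this paper we study the finite game itself. Each of $m$ sellers has one item and posts a reserve for a second-price auction. Then $n$ buyers with independent values see the reserves, and each attends at most one auction. Sellers take full account of how their reserves change the buyers' choices. Their equilibria typically require mixing~\cite{BS99}, and we know of no general description of them.

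Do reserves approach costs when there are many sellers? This is the conjecture of Peters and Severinov, as formulated in~\cite{Vi10}. Hernando-Veciana~\cite{HV05} proved it when reserves must come from a fixed finite set. Vir\'ag~\cite{Vi10} proved convergence in distribution for freely chosen reserves when all costs are zero. What happens with free reserves and unequal costs? How fast is the convergence? And how much market power remains when the sellers are few? We answer these three questions.

\paragraph{Key assumptions:} As in the papers above, buyers cannot coordinate, so they all use the same visiting strategy. Costs are commonly known, and values have a continuous positive density on $[0,1]$. Sellers choose reserves only. We do not treat private costs or competition in general mechanisms. We place no restriction on the sellers' equilibrium or on the ratio of buyers to sellers.

\paragraph{Unequal costs, and why markups vanish:} Order the sellers by cost. We show that seller $k$, unless she never sells, only posts reserves within $O(1/k)$ of her cost (Theorem~\ref{thm:ceiling}). The constant depends only on the value distribution. If costs are drawn from any fixed distribution, the largest markup tends to zero, uniformly over equilibria and over the number of buyers. The welfare loss in the whole market is $O(\log m)$.

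\paragraph{Few sellers, and why the Cournot price appears:} With zero costs and a fixed number of sellers, the highest reserve converges to the Cournot price as the number of buyers grows (Theorem~\ref{thm:limit}). In symmetric equilibria every reserve does. For two sellers and uniform values the limit is $1/3$, against the monopoly reserve $1/2$. The reason is that the seller with the highest reserve effectively chooses a quantity, namely the probability that a buyer visits her. Her lowest visitor has some value $w$, and she receives a $1/m$ share of the buyers above $w$. Giving up a visitor costs her the reserve, and it raises the payments of this share only.

\paragraph{The exact rate:} With zero costs, the largest reserve used in any equilibrium has order $\min\{1/m,\,n/m^3\}$ (Theorem~\ref{thm:rate}). So it has order $1/m^2$ when the two sides of the market grow in proportion, and it reaches the Cournot order $1/m$ once there are about $m^2$ buyers.

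The proofs never solve for an equilibrium. By the payment identity behind revenue equivalence, all sellers collect revenue from one market-wide payment curve. We bound how far a single seller can move this curve, and apply the bound at the top of her support.

\paragraph{Related Work.} Burguet and S\'akovics~\cite{BS99} treat two sellers. They show that an equilibrium exists and that reserves are not driven to cost. The closest results to ours are the two convergence theorems mentioned above~\cite{HV05,Vi10}. Vir\'ag also finds a symmetric pure equilibrium when the lowest value is high enough, and its reserve converges at a rate inversely proportional to the market size. Our value distributions start at zero, so that case is different from ours. Pai~\cite{Pa09} studies finitely many sellers who choose general mechanisms. Other duopoly models allow non-identical objects~\cite{LMS23} or aggregate demand uncertainty~\cite{PR24}. Kreps and Scheinkman~\cite{KS83} obtain the Cournot price from capacity choice, which is absent here.

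Several ingredients of our analysis are known. The cutoff form of the buyers' equilibrium comes from~\cite{PS97,BS99}, and the payment identity from~\cite{My81}. The efficiency of reserves equal to cost is a standard theme of this literature; see~\cite{AGV14}. We describe the buyers' equilibrium by a concave potential, as is usual for congestion models~\cite{BMW56}. To our knowledge the three main theorems are new.

\paragraph{Organization.} Section~\ref{sec:model} sets up the game and describes the buyers' behavior. Section~\ref{sec:warm} studies a change in one reserve. Section~\ref{sec:results} states the main results, Section~\ref{sec:example} works out an example, and Section~\ref{sec:proofs} contains the proofs. The lemma on the buyers' equilibrium is proved in the appendix.

\section{Notation and Model}\label{sec:model}

\subsection{Competing auctions as a two-stage game}

There are $n\ge2$ buyers and $m\ge2$ sellers, all risk neutral. Buyers' values are private and drawn independently from a distribution $F$ on $[0,1]$. Its density $f$ is continuous, with $0<\fl\le f\le\fu$. Note that $\fl\le1\le\fu$. We write $h=(1-F)/f$ for the inverse hazard rate. Seller $j$ incurs a cost $c_j$ if she sells, where $0\le c_1\le\dots\le c_m<1$.

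\begin{itemize}
\item First, the sellers simultaneously post reserves $r_j\in[0,1]$.
\item Next, each buyer observes $r=(r_1,\dots,r_m)$, visits at most one seller, and bids his value in her second-price auction. A buyer with value $x$ visits seller $j$ with probability $\pi_j(x)$. We identify a visit by a buyer whose value is below the reserve with staying home.
\end{itemize}

Let $G_j(x)=1-\int_x^1\pi_j\,dF$. A buyer with value $x\geq r_j$ who visits $j$ wins with probability $G_j(x)^{n-1}$, and his expected utility is
\[
U_j(x)=\int_{r_j}^xG_j(t)^{n-1}\,dt .
\]
Put $U_j(x)=0$ for $x<r_j$, and $U=\max_jU_j$. We call $\pi$ a \emph{buyers' equilibrium} if almost every type uses only best options. We will also use the expected surplus net of reserves,
\[
\Phi_r(\pi)=\sum_j\int_{r_j}^1\bigl(1-G_j(x)^n\bigr)\,dx .
\]

\subsection{The market-wide payment curve}

Let $\zeta_j=G_j(r_j)$ be the probability that a given buyer does not visit $j$. Then $Q_j=\zeta_j^n$ is the probability that $j$ does not sell. For $z\in[0,1]$ define $v,y,p,\rho$ by
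\begin{equation}\label{eq:v}
1-F(v(z))=\sum_{l=1}^m\bigl(1-\max\{z,\zeta_l\}\bigr),
\end{equation}
\[
y(z)=z^{n-1},\qquad p(z)=\int_0^zv\,dy,\qquad \rho(z)=\frac{p(z)}{y(z)},\qquad \rho(0)=v(0).
\]
For $z\ge\min_l\zeta_l$, the buyer with value $v(z)$ wins with probability $y(z)$ and pays $p(z)$ in expectation, whichever seller he visits in equilibrium. Both $v$ and $\rho$ are constant up to $\min_l\zeta_l$ and strictly increasing afterwards.

\begin{lemma}\label{lem:buyers}
For every $r$ a buyers' equilibrium exists, and the buyers' equilibria are the maximizers of $\Phi_r$. The vector $\zeta$ is uniquely determined by $r$ and is continuous in $r$. Moreover, $U(1)=1-\rho(1)$, and for every seller $j$:
\begin{enumerate}[label=(\alph*)]
\item $\zeta_j=\max\{z:\rho(z)\le r_j\}$, and $\rho(\zeta_j)=r_j$ if $\zeta_j<1$;
\item her expected profit is $\Pi_j=n\int_{\zeta_j}^1\bigl(p(z)-c_jy(z)\bigr)\,dz$.
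\end{enumerate}
\end{lemma}

We record three consequences. First, $r_l\le r_j$ implies $\zeta_l\le\zeta_j$. Second, if at least $k$ sellers, including $j$, have reserves at most $r_j$, then \eqref{eq:v} gives
\begin{equation}\label{eq:share}
k(1-\zeta_j)\le 1-F(v(\zeta_j))\le m(1-\zeta_j).
\end{equation}
In particular, a seller with the highest reserve has $\zeta_j\ge1-1/m\ge1/2$. Third, $v$ is Lipschitz with constant $m/\fl$. Let $T$ have distribution function $t^{n-1}$ on $[0,1]$, so that $\E[1-T]=1/n$. Then
\begin{equation}\label{eq:mean}
\rho(z)=\E[v(zT)],\qquad 0\le v(z)-\rho(z)\le\frac{m}{n\fl}.
\end{equation}

From now on, an \emph{equilibrium} is a mixed Nash equilibrium of the sellers' game with payoffs $\Pi_j$. These payoffs are continuous, so an equilibrium exists~\cite{Gl52}. With equal costs, the same fixed-point argument gives a symmetric one. Let $S_j$ be the closed support of seller $j$'s strategy, and let $S=\prod_jS_j$. By continuity, every point of $S_j$ is a best response.

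Seller $j$ is \emph{active} if she sells with positive probability. Equivalently, $\zeta_j<1$ for some profile in $S$. A seller whose cost is too high may be inactive, and then her reserve carries no information.

\section{Warm Up: Raising one reserve}\label{sec:warm}

Suppose that seller $j$ raises her reserve from $s$ to $\tilde s$, while the other reserves stay fixed. A tilde marks quantities after the change, and $\Delta$ denotes the new value minus the old one. By \eqref{eq:v},
\begin{equation}\label{eq:D}
D(z):=F(\tilde v(z))-F(v(z))=\sum_l\bigl(\max\{z,\tz_l\}-\max\{z,\zeta_l\}\bigr).
\end{equation}
Hence
\begin{equation}\label{eq:dp}
\Delta p(z)=\int_0^z\frac{D(t)}{f(\xi(t))}\,dy(t)
\end{equation}
for some $\xi(t)$ between $v(t)$ and $\tilde v(t)$.

The next lemma says that the whole payment curve rises, and that the rivals together gain no more visitors than $j$ loses.

\begin{lemma}\label{lem:compare}
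The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $\Delta p\ge0$ on $[0,1]$.
\item $\Delta\zeta_l\le0$ for $l\ne j$, and $\sum_{l\ne j}|\Delta\zeta_l|\le\Delta\zeta_j$. Also $\Delta\zeta_j>0$ unless $\zeta_j=1$.
\item $D(z)\le\Delta\zeta_j$ for all $z$, and $D(z)\le0$ for $z\ge\tz_j$.
\item The change in seller $j$'s profit satisfies
\[
-(\tilde s-c_j)\Delta Q_j\ \le\ \Delta\Pi_j-n\int_{\tz_j}^1\Delta p\,dz\ \le\ -(s-c_j)\Delta Q_j .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Delta p<0$ somewhere. Take a maximal interval on which it is negative, with endpoints $a<b$. Since $\Delta p(0)=0$, we have $\Delta p(a)=0$.

Let $z\in(a,b)$. If $\tz_l<z$, then $\rho(z)>\tilde\rho(z)>\tilde r_l\ge r_l$, so $\zeta_l<z$ by Lemma~\ref{lem:buyers}(a). The function $D$ is piecewise linear with slope $\#\{l:\tz_l<z\}-\#\{l:\zeta_l<z\}$. It is therefore nonincreasing on $[a,b]$. By \eqref{eq:dp}, $D$ is negative at points arbitrarily close to $a$, so it is negative on $(a,b]$. Then $\Delta p(b)<0$, which forces $b=1$. But $D(1)=0$. This proves (a).

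Now $\tilde\rho\ge\rho$, so $\tz_l\le\zeta_l$ for $l\ne j$. Also $\sum_l\Delta\zeta_l=D(0)\ge0$, since otherwise $\Delta p$ would be negative near $0$. If $\Delta\zeta_j=0$, then $\tz=\zeta$ and $\tilde\rho=\rho$. For $\zeta_j<1$ this would give $s=\tilde s$. This proves (b), and (c) follows from \eqref{eq:D}.

Finally, Lemma~\ref{lem:buyers}(b) gives
\[
\Delta\Pi_j=n\int_{\tz_j}^1\Delta p\,dz-n\int_{\zeta_j}^{\tz_j}\bigl(\rho(z)-c_j\bigr)y(z)\,dz .
\]
For $\zeta_j<z<\tz_j$ we have $s\le\rho(z)\le\tilde\rho(z)\le\tilde s$. Since $n\int_{\zeta_j}^{\tz_j}y\,dz=\Delta Q_j$, part (d) follows.
\end{proof}

As a first application, we show that active sellers never price below cost, and that markups control the loss of welfare. Welfare is the expected sum, over all sales, of the winner's value minus the seller's cost. The benchmark is $W^*=\max_\pi\Phi_c(\pi)$, where $c=(c_1,\dots,c_m)$. It is the highest welfare attainable when buyers use a common visiting strategy.

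\begin{proposition}\label{prop:active}
Every equilibrium has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $j$ is active, every $s\in S_j$ satisfies $s\ge c_j$ and attracts visitors with positive probability.
\item If $l$ is inactive and $j$ is active, then $c_l>\max S_j$.
\item At every $r\in S$, welfare is at least $W^*-\sum_{j\ \mathrm{active}}(r_j-c_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a reserve $s$ attracts visitors to $j$ with positive probability. If $s<c_j$, then Lemma~\ref{lem:compare} shows that any reserve in $(s,c_j)$ is strictly better. If $s\ge c_j$, it earns a positive profit, because $\rho(z)>s$ for $z>\zeta_j$. An active seller therefore has a positive equilibrium profit, and (a) follows.

An inactive seller $l$ earns zero. So the reserve $c_l$ would attract no visitors, almost surely and hence, by continuity, against every rival profile in the support. By Lemma~\ref{lem:compare}(b), moving her reserve to $c_l$ leaves $\zeta$ unchanged. Thus $\rho(1)\le c_l$ at every profile in $S$. By (a), some profile in $S$ has $r_j=\max S_j$ and $\zeta_j<1$. At that profile $r_j=\rho(\zeta_j)<\rho(1)\le c_l$. This proves (b).

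For (c), let $\pi$ be a buyers' equilibrium at $r$. Obtain $r^\circ$ from $r$ by replacing the reserves of inactive sellers by their costs. For inactive $l$ we have $U(x)\ge U(1)-(1-x)=x-\rho(1)\ge x-c_l$. So $\pi$ is also a buyers' equilibrium at $r^\circ$, and it maximizes $\Phi_{r^\circ}$. Since $r^\circ\ge c$, welfare is at least $\Phi_{r^\circ}(\pi)$. Finally, $\Phi_{r^\circ}\ge\Phi_c-\sum_j(r_j^\circ-c_j)$ at every visiting strategy.
\end{proof}

\section{Equilibrium reserve prices}\label{sec:main}

\subsection{Main results}\label{sec:results}

Consider $k$ Cournot firms with marginal cost $c$ who face the demand curve $1-F$. Their symmetric first-order condition for the price is $P-c=h(P)/k$.

Let $\hat h$ be the least concave majorant of $h$ on $[0,1]$. It satisfies $\hat h\le1/\fl$ and $\hat h(x)\le(1-x)\fu/\fl$. For $c<1$, the convex function $P-c-\hat h(P)/k$ is negative at $P=c$ and positive at $P=1$. Let $P_k(c)$ be its unique root in $(c,1)$. If $h$ is concave, this is the Cournot price. For uniform values it equals $(1+kc)/(k+1)$.

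\begin{theorem}\label{thm:ceiling}
Fix any $n,m\ge2$, any costs and any equilibrium. If seller $j$ is active, then every $r_j\in S_j$ satisfies
\[
c_j\le r_j\le P_k(c_k)\qquad\text{for all } k\in\{j,\dots,m\}.
\]
In particular, $r_j-c_j\le1/(j\fl)$.
\end{theorem}

The convergence conjecture follows, with no condition on the number of buyers.

\begin{corollary}\label{cor:conj}
In every equilibrium, the markup of every active seller is at most
\[
\min_{1\le k\le m}\Bigl(c_k-c_1+\frac1{k\fl}\Bigr),
\]
and welfare is at least $W^*-(1+\ln m)/\fl$. If costs are drawn independently from any fixed distribution on $[0,1)$ and then publicly observed, the bound on markups tends to zero almost surely as $m\to\infty$.
\end{corollary}

\begin{proof}
Fix $k$. For $j\le k$, Theorem~\ref{thm:ceiling} gives $r_j\le c_k+1/(k\fl)$. For $j>k$, the markup is at most $1/(k\fl)$. The welfare bound follows from Proposition~\ref{prop:active}(c). For random costs and fixed $k$, both $c_1$ and $c_k$ converge almost surely to the bottom of the support.
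\end{proof}

The remaining results concern zero costs. Then all sellers are active: the proof of Proposition~\ref{prop:active} shows that an inactive seller has cost at least $\rho(1)$, which is positive. Write $\rb=\max_j\max S_j$ for the largest reserve used in equilibrium.

The next theorem identifies the limit with few sellers. It also shows that the bound $P_m(0)$ cannot be improved when $h$ is concave.

\begin{theorem}\label{thm:limit}
Let all costs be zero and fix $m$. Assume that $h(x)/m-x$ is positive on $[0,P^*)$ and negative on $(P^*,1]$, as holds for some $P^*$ whenever $h$ is nonincreasing or concave. Along every sequence of equilibria with $n\to\infty$,
\[
\rb\to P^*\qquad\text{and}\qquad \max_jr_j\to P^*\ \text{ in probability}.
\]
If the equilibria are symmetric, each seller's reserve converges to $P^*$ in probability.
\end{theorem}

The last theorem gives the order of $\rb$ in all markets at once. Its lower bound concerns the top of the supports.

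\begin{theorem}\label{thm:rate}
Let all costs be zero. There are constants $0<C_-<C_+$, depending only on $\fl$ and $\fu$, such that for all $n,m\ge2$ and every equilibrium,
\[
C_-\min\Bigl\{\frac1m,\frac n{m^3}\Bigr\}\ \le\ \rb\ \le\ C_+\min\Bigl\{\frac1m,\frac n{m^3}\Bigr\}.
\]
\end{theorem}

\subsection{An example with uniform values}\label{sec:example}

Both regimes of Theorem~\ref{thm:rate} can be seen in one best-response problem. Let values be uniform and costs zero. Suppose that one seller posts $s>0$ and the others post $0$. Let $\zeta<1$ be her coordinate, let $z_0$ be the common coordinate of her rivals, and put $w=v(\zeta)$. Every buyer visits some seller, so
\[
w=1-m(1-\zeta)=(m-1)(\zeta-z_0).
\]
The function $v$ equals $0$ below $z_0$, equals $(m-1)(z-z_0)$ on $[z_0,\zeta]$, and equals $1-m(1-z)$ above $\zeta$. Increasing $\zeta$ raises $v$ at unit rate on $(z_0,\zeta)$ and nowhere else. By Lemma~\ref{lem:buyers},
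\begin{equation}\label{eq:example}
\frac{d\Pi}{d\zeta}=n\zeta^{n-1}\Bigl[\frac{1-w}{m}\Bigl(1-\frac{z_0^{n-1}}{\zeta^{n-1}}\Bigr)-s\Bigr].
\end{equation}

\paragraph{Two buyers:} Here $s=\rho(\zeta)=w^2/(2(m-1)\zeta)$, and the bracket in \eqref{eq:example} has the sign of $(1-w)/m-w/2$. The best response has $w=2/(m+2)$, that is,
\[
s=\frac{2}{(m^2-1)(m+2)}.
\]
A reserve of order $1/m^3$ thus drives away all buyers with values up to order $1/m$.

\paragraph{Many buyers:} Fix $w\in(0,1)$ and let $n\to\infty$. Then $s\to w$, and the bracket tends to $(1-w)/m-w$. This changes sign at the Cournot price $1/(m+1)$.

\medskip
In an equilibrium the rivals' reserves are unknown and random. The proofs below show that the same two scales still govern the highest reserve.

\subsection{Proofs of the theorems in Section~\ref{sec:results}}\label{sec:proofs}

All upper bounds come from one lemma, which says that a seller does not gain by slightly lowering her highest reserve.

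\begin{lemma}\label{lem:top}
Let $j$ be active, and suppose that $s=\max S_j>c_j$. There is a profile in $S$ with $r_j=s$ at which $\zeta^*:=\zeta_j$ lies in $(0,1)$ and the following hold, where $w=v(\zeta^*)$ and $V=v(\zeta^*T)$.
\begin{enumerate}[label=(\alph*)]
\item $V\le w$, $\E V=s$, and $s-c_j\le(1-\zeta^*)\,\E[1/f(V)]$.
\item Suppose that no seller's support contains a reserve above $s$. If $N\ge1$ rivals have $\zeta_l\ge z_0$ at this profile, then
\[
s-c_j\le\frac{(n-1)(1-\zeta^*)}{\zeta^*}\Bigl(\frac wN+\frac{\zeta^*-z_0}{\fl}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:compare} to the change from $s-\epsilon$ to $s$. Since $s$ is a best response, $\Delta\Pi_j$ has nonnegative expectation over the rivals' reserves. By Proposition~\ref{prop:active}(a) and Lemma~\ref{lem:compare}(b), we have $\Delta Q_j>0$ with positive probability. When $\Delta Q_j=0$, both profits are zero. So some rival profile in the support has $\Delta Q_j>0$ and $\Delta\Pi_j\ge0$. At that profile, Lemma~\ref{lem:compare}(d) gives
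\begin{equation}\label{eq:foc}
s-\epsilon-c_j\le\frac{n}{\Delta Q_j}\int_{\tz_j}^1\Delta p\,dz .
\end{equation}
Let $\epsilon\to0$ along a sequence for which these rival profiles converge. The limit, together with $r_j=s$, is the required profile. The old and new vectors $\zeta$ have the same limit, and so do the old and new functions $v$, uniformly. Since buyers with values below $s$ do not visit $j$, we have $\zeta^*\ge F(s)>0$. Hence $\Delta Q_j/(n\Delta\zeta_j)\to y(\zeta^*)>0$.

By \eqref{eq:dp} and Lemma~\ref{lem:compare}(c), for every $z$,
\[
\Delta p(z)\le\Delta\zeta_j\int_0^{\tz_j}\frac{dy(t)}{f(\xi(t))}.
\]
The integral tends to $y(\zeta^*)\E[1/f(V)]$. Substituting in \eqref{eq:foc} gives the last inequality in (a). As $s>c_j$, it forces $\zeta^*<1$. Then $\E V=\rho(\zeta^*)=s$.

For (b), note that $\tz_l\le\tz_j$ for all $l$, and that all old and new coordinates are below $1$ for small $\epsilon$. By Lemma~\ref{lem:compare}(b), one of the $N$ rivals, say $l$, has $|\Delta\zeta_l|\le\Delta\zeta_j/N$. Her reserve does not change, so $p(\zeta_l)=r_ly(\zeta_l)$ and $\tilde p(\tz_l)=r_ly(\tz_l)$. Also $p(\zeta_l)-p(\tz_l)\le v(\zeta_l)(y(\zeta_l)-y(\tz_l))$. Therefore
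\[
\Delta p(\tz_l)\le\bigl(v(\zeta_l)-r_l\bigr)\bigl(y(\zeta_l)-y(\tz_l)\bigr)\le v(\zeta_l)(n-1)\zeta_l^{n-2}\,\frac{\Delta\zeta_j}{N}.
\]
For $z\ge\tz_j$, Lemma~\ref{lem:compare}(c) gives
\[
\Delta p(z)\le\Delta p(\tz_l)+\frac{\Delta\zeta_j}{\fl}\,(n-1)\tz_j^{\,n-2}(\tz_j-\tz_l).
\]
Substitute these bounds in \eqref{eq:foc} and pass to the limit along a subsequence with $l$ fixed. The limit of $\zeta_l$ lies in $[z_0,\zeta^*]$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ceiling}]
The lower bound is Proposition~\ref{prop:active}(a). For the upper bound, fix $k$. Among the active sellers in $\{1,\dots,k\}$, let $j$ have the largest $s=\max S_j$, and suppose that $s>P_k(c_k)$.

Then $s>c_k$, so all of the sellers $1,\dots,k$ are active by Proposition~\ref{prop:active}(b). They all post at most $s$. At the profile of Lemma~\ref{lem:top}, inequality \eqref{eq:share} gives
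\[
1-\zeta^*\le\frac{1-F(w)}k\le\frac{1-F(V)}k.
\]
By Lemma~\ref{lem:top}(a) and Jensen's inequality,
\begin{equation}\label{eq:jensen}
s-c_k\le s-c_j\le\frac{\E[h(V)]}k\le\frac{\hat h(s)}k .
\end{equation}
This contradicts $s>P_k(c_k)$. The last assertion of the theorem follows from $\hat h\le1/\fl$.
\end{proof}

Both lower bounds use a deviation to a reserve above all the others.

\begin{lemma}\label{lem:raise}
Let costs be zero, and let seller $j$ raise her reserve to a value $t$ above all the original reserves. Put $\bar z=\max_l\zeta_l$, $\bar w=v(\bar z)$ and $\tw=\tilde v(\tz_j)$. Then
\begin{equation}\label{eq:gap}
1-\tz_j=\frac{1-F(\tw)}m,\qquad \tz_j-\bar z=\frac{F(\tw)-F(\bar w)}m .
\end{equation}
If $\tw\ge\bar w$, then
\begin{equation}\label{eq:gain}
\Delta\Pi_j\ge-t\,\Delta Q_j+n(1-\tz_j)\int_{\bar z}^{\tz_j}\frac{\tz_j-z}{f(\xi(z))}\,dy(z).
\end{equation}
\end{lemma}

\begin{proof}
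Both $\bar z$ and $\tz_j$ are the largest coordinates of their vectors, so \eqref{eq:v} gives \eqref{eq:gap}. For $l\ne j$ we have $\tz_l\le\zeta_l\le\bar z$. Hence $D(z)=(\tz_j-z)^+$ for $z\ge\bar z$. Since $\Delta p(\bar z)\ge0$, formula \eqref{eq:dp} shows that on $[\tz_j,1]$ the function $\Delta p$ is at least the integral in \eqref{eq:gain}. Now apply Lemma~\ref{lem:compare}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We first bound the supports from above. We then show that if all reserves were low with probability bounded away from zero, a seller could profit by moving to a suitably chosen higher reserve.

\medskip\noindent\textit{\textbf{Step 1: The supports do not extend beyond $P^*+o(1)$.}}
If $\rb>0$, apply Lemma~\ref{lem:top} to a seller whose support contains $\rb$. As in \eqref{eq:jensen}, $\rb\le\E[h(V)]/m$. Since $V\le w$ and $\E V=\rb$, the bound \eqref{eq:mean} gives $\E|V-\rb|\le2m/(n\fl)$. The function $h$ is uniformly continuous, so every limit point $x$ of $\rb$ satisfies $x\le h(x)/m$. Thus $\limsup\rb\le P^*$.

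\medskip\noindent\textit{\textbf{Step 2: Choose a deviation.}}
Fix $x<P^*$ and $\epsilon>0$. Suppose that $\Pr[\max_jr_j\le x]\ge\epsilon$ for infinitely many $n$. For these $n$, seller $1$ has a best response $s\le x$, and $M=\max_{l\ne1}r_l$ is at most $x$ with probability at least $\epsilon$.

Fix a nondegenerate closed interval $I\subset(x,P^*)$, and put
\[
\gamma=\tfrac12\min_{t\in I}\bigl(h(t)/m-t\bigr)>0,\qquad K=e^{2\fu/\fl}.
\]
Choose an integer $N>K/(\epsilon\gamma)$, and split $I$ into $N$ intervals of equal length $2\eta$. One of their midpoints $t$ satisfies $\Pr[|M-t|<\eta]\le1/N$. Pass to a subsequence on which $t$ is fixed. Seller $1$ will move from $s$ to $t$.

Write $\tz=\tz_1$ and $\tw=\tilde v(\tz)$, and set
\[
z_*=1-\frac{1-F(t)}m\ge\frac12,\qquad Y=z_*^n .
\]
All estimates below hold for large $n$, uniformly in the rivals' reserves. By \eqref{eq:mean}, $\tw\le t+m/(n\fl)<1$. So $\tz<1$ and $\tw\ge\tilde\rho(\tz)=t$. By \eqref{eq:share}, $\tz\le z_*+\fu/(n\fl)$. Lemma~\ref{lem:compare} therefore gives
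\begin{equation}\label{eq:crude}
\Delta\Pi_1\ge-\tz^{\,n}\ge-KY .
\end{equation}

\medskip\noindent\textit{\textbf{Step 3: The deviation gains when $M\le t-\eta$.}}
In this case all the original reserves are at most $t-\eta$. By \eqref{eq:mean}, $\bar w\le t-\eta/2$. Then \eqref{eq:gap} gives $\tz-\bar z\ge\fl\eta/(2m)$ and $\tz\ge z_*$.

The measure $n\tz^{-n}(\tz-z)\,dy(z)$ on $[0,\tz]$ is the law of $\tz$ times a $\mathrm{Beta}(n-1,2)$ variable. It concentrates at $\tz$ as $n\to\infty$. For $z\in[\bar z,\tz]$, the point $\xi(z)$ lies within $(m+1)(\tz-z)/\fl$ of $\tw$, and $\tw\to t$. Hence \eqref{eq:gain} yields
\[
\Delta\Pi_1\ge\tz^{\,n}\Bigl(\frac{1-F(t)}{mf(t)}-t-o(1)\Bigr)\ge\gamma Y .
\]

\medskip\noindent\textit{\textbf{Step 4: The deviation costs little when $M\ge t+\eta$.}}
Some rival $l$ now has $\tilde v(\tz_l)\ge t+\eta$. As $\tilde v$ is Lipschitz, $\tz_l-\tz\ge\fl\eta/(2m)$. By \eqref{eq:v},
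\[
1-F(\tw)\le m(1-\tz)-(\tz_l-\tz).
\]
It follows that $\tz\le z_*-\fl\eta/(4m^2)$. Thus $\Delta\Pi_1\ge-\tz^{\,n}=-o(Y)$.

\medskip
Use \eqref{eq:crude} on the remaining event $|M-t|<\eta$. The expected gain is at least $Y(\epsilon\gamma-K/N-o(1))>0$, a contradiction. So $\Pr[\max_jr_j\le x]\to0$ for every $x<P^*$. Together with Step 1, this proves both limits. In a symmetric equilibrium, $\Pr[r_1\le x]^m=\Pr[\max_jr_j\le x]$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put
\[
\lambda=\frac{n-1}m,\qquad \psi(w)=w\min\{1,\lambda w\},\qquad \alpha=\frac{\fl}8,\qquad \beta=4\fu .
\]
Since $\psi(1/m)=\min\{1/m,(n-1)/m^3\}$, it suffices to show that $\rb$ has order $\psi(1/m)$. The function $\psi$ is strictly increasing, with $\psi(uw)\ge u^2\psi(w)$ for $u\le1$ and $\psi(uw)\ge u\psi(w)$ for $u\ge1$.

\medskip\noindent\textit{\textbf{Step 1: Relate a reserve to the value of the lowest visitor.}}
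We claim that at every profile, every seller $j$ satisfies
\begin{equation}\label{eq:low}
\alpha\psi(w)\le r_j,\qquad\text{where } w=v(\zeta_j).
\end{equation}
By the Lipschitz bound, $v(\zeta_jT)\ge w/2$ whenever $1-T\le\fl w/(2m)$. This event has probability at least $1-e^{-\fl\lambda w/2}\ge(\fl/4)\min\{1,\lambda w\}$. Now use $r_j\ge\rho(\zeta_j)=\E[v(\zeta_jT)]$.

Conversely, suppose that $\zeta_j<1$ and that all rivals post at most $q$, where $q<r_j$. Then
\begin{equation}\label{eq:up}
r_j-q\le\beta\psi(w).
\end{equation}
To see this, let $z_2=\max_{l\ne j}\zeta_l$. Then $p(z_2)\le q\,y(z_2)$, so
\[
r_j=\frac{p(\zeta_j)}{y(\zeta_j)}\le q+w\Bigl(1-\frac{y(z_2)}{y(\zeta_j)}\Bigr)\le q+w\min\{1,\,2(n-1)(\zeta_j-z_2)\},
\]
where we used $\zeta_j\ge1/2$. By \eqref{eq:v}, $(m-1)(\zeta_j-z_2)=F(w)-F(v(z_2))\le\fu w$. This proves \eqref{eq:up}.

\medskip\noindent\textit{\textbf{Step 2: The upper bound.}}
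Theorem~\ref{thm:ceiling} gives $\rb\le1/(m\fl)$. It remains to show that $\rb=O(\lambda/m^2)$, and we may assume $\rb>0$.

Take the profile of Lemma~\ref{lem:top} for a seller $j$ with $\max S_j=\rb$. Order the sellers by their coordinates $\zeta_l$, with $j$ last. Let $z_0$ be the coordinate in position $\lceil m/2\rceil$. At least $\lfloor m/2\rfloor\ge m/3$ rivals have $\zeta_l\ge z_0$. Also
\[
\frac m2(\zeta^*-z_0)\le\sum_l(\zeta^*-\zeta_l)=F(w)-F(v(0))\le\fu w .
\]
Since $\zeta^*\ge1-1/m$, Lemma~\ref{lem:top}(b) and \eqref{eq:low} give
\[
\alpha w\min\{1,\lambda w\}\le\rb\le\frac{C\lambda w}m,\qquad C=6+\frac{4\fu}{\fl}.
\]
If $\lambda<\alpha m/C$, the minimum cannot equal $1$. Then $w\le C/(\alpha m)$, and $\rb\le(C^2/\alpha)\lambda/m^2$. If $\lambda\ge\alpha m/C$, then $\rb\le1/(m\fl)\le(C/(\alpha\fl))\lambda/m^2$.

\medskip\noindent\textit{\textbf{Step 3: A deviation against very low reserves.}}
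Define
\[
L=\frac{2\beta}\alpha,\qquad g=\frac{\fl^2}{128\fu},\qquad K=e^{2\fu L},\qquad a=\frac{g}{8\beta K\fu L}.
\]
These constants depend only on $\fl$ and $\fu$. They satisfy $\fu La\le1$ and $2\beta a<g<1$. Put
\[
\omega=\frac am,\qquad \theta=\min\{1,\lambda\omega\},\qquad t=2\beta\psi(\omega)=\frac{2\beta a\theta}m<1 .
\]
Suppose for contradiction that $\rb\le(\alpha/4)\psi(\omega)$. Fix $r\in S$, and let seller $j$ deviate to $t$. We use the notation of Lemma~\ref{lem:raise}.

By \eqref{eq:low}, applied before and after the deviation, $\bar w\le\omega/2$ and $\tw\le L\omega$. In particular $F(\tw)\le1/2$, so $\tz_j<1$. Since $t-\rb\ge\beta\psi(\omega)$, inequality \eqref{eq:up} gives $\tw\ge\omega$. By \eqref{eq:gap},
\[
1-\tz_j\ge\frac1{2m},\qquad \tz_j-\bar z\ge\frac{\fl\omega}{2m}\ge\delta:=\frac{\fl\theta}{4(n-1)} .
\]
On $[\tz_j-\delta,\tz_j]$ we have $y(z)\ge(1-2\delta)^{n-1}y(\tz_j)\ge y(\tz_j)/2$, and so $y'(z)\ge(n-1)y(\tz_j)/2$. The integral in \eqref{eq:gain} is thus at least $(n-1)\delta^2y(\tz_j)/(4\fu)$. We obtain
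\begin{equation}\label{eq:net}
\Delta\Pi_j\ge\frac{g\theta^2}m\,y(\tz_j)-\frac{2\beta a\theta}m\,\Delta Q_j .
\end{equation}

\medskip\noindent\textit{\textbf{Step 4: The deviation is profitable on average over sellers.}}
If $\theta=1$, the right side of \eqref{eq:net} is positive, because $\Delta Q_j\le y(\tz_j)$ and $2\beta a<g$.

Suppose instead that $\theta=\lambda\omega<1$. We add up \eqref{eq:net} over the $m$ unilateral deviations from the same profile $r$. Here $\tz_j$ denotes seller $j$'s coordinate after her own deviation. By \eqref{eq:gap},
\[
1-\frac1m\le\tz_j\le1-\frac1m+\frac{\fu L\omega}m .
\]
With $y_0=(1-1/m)^{n-1}$, this gives $y_0\le y(\tz_j)\le Ky_0$. Each buyer visits at most one seller, so $\sum_j\zeta_j\ge m-1$. Hence $\sum_j(\tz_j-\zeta_j)\le\fu L\omega$. As $n\omega\le2m\theta$,
\[
\sum_j\Delta Q_j\le nKy_0\fu L\omega\le2m\theta K\fu Ly_0 .
\]
Therefore $\sum_j\Delta\Pi_j\ge\theta^2y_0(g-4\beta aK\fu L)>0$.

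In both cases $\sum_j\Delta\Pi_j>0$ at every $r\in S$. Taking expectations, some seller gains by posting $t$, a contradiction. We conclude that
\[
\rb>\frac\alpha4\,\psi(a/m)\ge\frac{\alpha a^2}4\,\psi(1/m). \qedhere
\]
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:buyers}]
\textit{\textbf{Step 1: Existence, uniqueness and continuity.}}
In this step we allow visits below the reserve, which affect neither $\Phi_r$ nor the utilities. The set of visiting strategies is then independent of $r$. It is convex and weakly compact in $L^2$. The functions $G_j$ have a common Lipschitz constant, so weak convergence of $\pi$ implies their uniform convergence. Thus $\Phi_r(\pi)$ is jointly continuous in $(r,\pi)$, and a maximizer exists.

The function $\Phi_r$ is concave. By Fubini's theorem, its derivative at $\pi$ in the direction $\hat\pi-\pi$ is
\[
n\sum_j\int_0^1(\hat\pi_j-\pi_j)\,U_j\,dF .
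\]
So $\pi$ is a maximizer exactly when it is a buyers' equilibrium. Since $u\mapsto u^n$ is strictly convex, all maximizers have the same $G_j$ on $[r_j,1]$. Hence $\zeta_j=G_j(r_j)$ is unique. If a sequence of reserve profiles converges to $r$, every weak limit point of the corresponding maximizers maximizes $\Phi_r$. This gives continuity of $\zeta$.

\medskip\noindent\textit{\textbf{Step 2: The cutoff structure.}}
Now discard visits below the reserve, and let $r_0=\min_jr_j$. If $r_0=1$, then every $\zeta_j$ equals $1$ and the lemma is immediate. So assume $r_0<1$. The function $U$ is convex with slope at most $1$, and it is positive above $r_0$. Hence almost every type above $r_0$ visits some seller.

Suppose that $\zeta_j<1$, and let $w_j$ be the least point of the support of $\pi_j\,dF$. On this support $U_j=U$. We claim that $U_j=U$ on all of $[w_j,1]$. On a gap between two support points, $U_j$ is affine and agrees with $U$ at both ends, so convexity gives $U\le U_j$. Above the last support point, $U_j$ has slope $1$, so again $U\le U_j$. Since $U\ge U_j$, the claim follows.

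Differentiating, we see that the functions $G_j$ agree wherever the intervals $[w_j,1]$ overlap. They define a continuous nondecreasing function $Z$ on $[r_0,1]$ with $U'=Z^{n-1}$. Below $w_j$ we have $G_j=\zeta_j=Z(w_j)$. Thus $G_j=\max\{Z,\zeta_j\}$ on $[r_0,1]$, and this also holds when $\zeta_j=1$. Summing $1-G_j(x)$ over $j$ gives
\[
1-F(x)=\sum_j\bigl(1-\max\{Z(x),\zeta_j\}\bigr)\qquad(r_0\le x\le1).
\]
So $v(Z(x))=x$, and $v=r_0$ on $[0,\min_l\zeta_l]$. Integration by parts yields
\[
U(v(z))=v(z)y(z)-p(z).
\]
In particular, $U(1)=1-\rho(1)$.

\medskip\noindent\textit{\textbf{Step 3: Reserves and profits.}}
If $0<\zeta_j<1$, then $w_j=v(\zeta_j)$ and $U(w_j)=U_j(w_j)=(w_j-r_j)y(\zeta_j)$. So $\rho(\zeta_j)=r_j$. If $\zeta_j=0$, almost every buyer visits $j$, and $r_j=0=\rho(0)$. If $\zeta_j=1$, then $1-r_j=U_j(1)\le1-\rho(1)$. Since $\rho$ is strictly increasing above $\min_l\zeta_l$, this proves (a).

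Finally, the map $Z$ carries the measure $\pi_j\,dF=dG_j$ to Lebesgue measure on $[\zeta_j,1]$. A visitor with value $v(z)$ wins with probability $y(z)$ and has utility $v(z)y(z)-p(z)$. His expected payment is therefore $p(z)$. Summing over the $n$ buyers gives (b).
\end{proof}

\end{document}
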